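\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Me}{\mathcal{M}_{\varepsilon}^f}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\vi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}{Remark}

\title[Comparing Fermi-Dirac and Classical entropies]{Comparing the Fermi-Dirac and Classical relative entropies by a translation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{kinetic theory, Boltzmann-Fermi-Dirac equation, relative entropy, Gibbs' principle, Cercignani's conjecture}

\begin{document}

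\begin{abstract}
Borsoni proved that the Fermi-Dirac relative entropy to equilibrium of a distribution $f$ is at most the Classical relative entropy to equilibrium of $g = f/(1-\e f)$. We give a proof of a few lines, under the same hypotheses: add $g-f$ to the Fermi-Dirac equilibrium of $f$, and apply Gibbs' principle to the result. The same idea yields the reverse inequality when $1-\e f \geq \kappa_0$, and lowers its constant from $\exp(16(\kappa_0^{-1}-1))$ to $(3-2\kappa_0)\kappa_0^{-2}$, which is optimal up to a factor $3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent A dilute gas of fermions is modelled by the Boltzmann-Fermi-Dirac (BFD) equation of Nordheim~\cite{nordheim} and Uehling and Uhlenbeck~\cite{uu}, in which the exclusion principle confines the velocity distribution to $0 \leq f \leq \e^{-1}$. Explicit rates of relaxation for such models come from inequalities between entropy and entropy production, such as those of Villani~\cite{villani} for the Classical Boltzmann operator and of Alonso, Bagland, Desvillettes and Lods~\cite{ABDL} for the Landau-Fermi-Dirac operator. Borsoni~\cite{borsoni} showed that the Classical inequalities carry over to fermions, thanks to a comparison of the two relative entropies. Borsoni and Lods~\cite{BL} then used this comparison to obtain a rate of convergence for the BFD equation with cutoff hard potentials. Our purpose is to give it an elementary proof.

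\medskip

\noindent The remainder of this section fixes the notation, recalls Gibbs' principle and describes the earlier proof. The comparison (Theorem~\ref{theorem:lower}) and its converse (Proposition~\ref{prop:upper}) are stated in Section~\ref{section:results} and proven in Section~\ref{section:proofs}. Appendix~\ref{appendix:BE} treats bosons. Appendix~\ref{appendix:technical} contains a bound on Maxwellians and an example, both of which concern the converse only. Theorem~\ref{theorem:lower} uses neither appendix.

\subsection{Macroscopic quantities and equilibria}
We call \emph{distribution} a nonnegative, nonzero element of $L^1_2(\R^3) := L^1(\R^3, (1+|v|^2)\,\dd v)$. The \emph{moments} of a distribution $f$ are the integrals
$$
\int_{\R^3} f \, \dd v = \rho, \qquad \int_{\R^3} f \, v \, \dd v = \rho u, \qquad \int_{\R^3} f \, |v|^2 \, \dd v = 3\rho T + \rho |u|^2,
$$
and the Maxwellian with these moments is $M^f(v) = \rho \, (2\pi T)^{-3/2} e^{-|v-u|^2/(2T)}$. For $\e \geq 0$, with the convention $0^{-1} = +\infty$, the map
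$$
\vi_\e(x) := \frac{x}{1-\e x}
$$
is an increasing bijection from $[0,\e^{-1})$ onto $\R_+$, with inverse $\psi_\e(y) := y/(1+\e y)$. A \emph{Fermi-Dirac distribution} is the image of a Maxwellian under $\psi_\e$. By a result of Lu~\cite[Propositions 3 and 4]{lu}, if $\e > 0$ and $f \leq \e^{-1}$ is a distribution other than $\e^{-1}$ times the indicator function of a ball, then exactly one Fermi-Dirac distribution $\Me$ has the moments of $f$. This covers every $f$ with $1-\e f>0$, and serves only to define the objects in the statements. We set $\M_0^f := M^f$.

\subsection{Entropies and Gibbs' principle}
\begin{definition}
For $\e \geq 0$, $x \in [0,\e^{-1})$ and distributions $f,h$ with values in $[0,\e^{-1})$, let
$$
\Phi_\e(x) := \int_0^x \log \vi_\e(y) \, \dd y, \qquad H_\e(f) := \int_{\R^3} \Phi_\e(f) \, \dd v, \qquad H_\e[f|h] := H_\e(f) - H_\e(h).
$$
\end{definition}

\noindent Thus $\Phi_0(x) = x\log x - x$ gives the Classical entropy, and $\Phi_\e(x) = x \log x + \e^{-1}(1-\e x)\log(1-\e x)$ the Fermi-Dirac one. Since $\Phi_0(f) \geq -|v|^2 f - e^{-|v|^2}$, the entropy $H_0(f)$ is always defined in $(-\infty,+\infty]$, and it is finite when $f \in L\log L(\R^3)$. Since $0 \leq \Phi_\e(x) - \Phi_0(x) \leq x$, the entropy $H_\e(f)$ is finite for $\e>0$. We recall the standard minimizing property of equilibria, with its proof.

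\begin{proposition} \label{prop:gibbs}
\textbf{Gibbs' principle.} Let $\e \geq 0$, and let $f,h$ be distributions with values in $[0,\e^{-1})$ and the same moments. Then $H_\e(\Me) \leq H_\e(h)$.
\end{proposition}

\begin{proof}
By convexity, $\Phi_\e(h) \geq \Phi_\e(\Me) + (h-\Me) \log \vi_\e(\Me)$. The last term has integral zero, because $\log \vi_\e(\Me)$ is a linear combination of $1$, $v_1$, $v_2$, $v_3$ and $|v|^2$.
\end{proof}

\subsection{Cercignani's conjecture and earlier work}
Cercignani's conjecture asks for a lower bound on the Classical entropy production $\D_0(g)$ in terms of $H_0[g|M^g]$; see~\cite{villani} for positive results and~\cite{bobylev} for counter-examples. When $1-\e f \geq \kappa_0$ and $g = \vi_\e(f)$, the BFD entropy production satisfies $\kappa_0^4 \, \D_0(g) \leq \D_\e(f) \leq \D_0(g)$, as observed in~\cite{borsoni}. To transfer both kinds of results, it remains to compare $H_0[g|M^g]$ with $H_\e[f|\Me]$. The obstacle is that $\vi_\e$ does not preserve moments, so that in general $\vi_\e(\Me) \neq M^g$.

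\medskip

\noindent The only proof of this comparison that we know of in the literature is the original one~\cite[Section 3 and Appendix C]{borsoni}. It freezes $g$ and shows that the relative entropy of $\psi_\e(g)$ is nonincreasing in $\e$. This requires the $\mathcal{C}^1$ dependence on $\e$ of the coefficients of the equilibrium, uniform Gaussian bounds, a differentiation under the integral sign, and a separate study of the limit $\e \to 0$, which rests on estimates for Fermi integrals.

\medskip

\noindent \textbf{Here $\e$ stays fixed, and $\Me$ is carried to the Classical side by the translation $x \mapsto x + (g-f)$ instead of the map $\vi_\e$.} The translation also sends $f$ to $g$. Unlike $\vi_\e$, it preserves equality of moments, so Gibbs' principle applies to the image of $\Me$.

\medskip

\noindent Two related ideas should be credited. Comparing two entropies by combining a pointwise inequality with a variational characterization is the scheme of the Holley-Stroock perturbation lemma~\cite{HS}. Bounding a convex function from below by translates of another, as in Lemma~\ref{lemma:translation}, is what Laude, Themelis and Patrinos~\cite{LTP} call anisotropic strong convexity in optimization. We use no result from either paper. The bosonic argument of~\cite[Appendix A]{borsoni} is discussed in Remark~\ref{remark:dual}.

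\section{Main results} \label{section:results}

\noindent The first statement is~\cite[Theorem 1]{borsoni}, with the same hypotheses and the same conclusion.

\begin{theorem} \label{theorem:lower}
\textbf{Lower-bound inequality.} Let $\e>0$ and let $f$ be a distribution with $1-\e f>0$. Assume that $g := f/(1-\e f)$ belongs to $L^1_2(\R^3) \cap L\log L(\R^3)$. Then
\begin{equation} \label{eq:lower}
H_0[g|M^g] \geq H_\e[f|\Me].
\end{equation}
\end{theorem}

\noindent The second statement strengthens~\cite[Proposition 2]{borsoni}.

\begin{proposition} \label{prop:upper}
\textbf{Upper-bound inequality.} Let $\e>0$, $\kappa_0 \in (0,1)$, and let $f$ be a distribution with $1-\e f \geq \kappa_0$. Then $g := f/(1-\e f)$ satisfies
\begin{equation} \label{eq:upper}
H_0[g|M^g] \leq \frac{3-2\kappa_0}{\kappa_0^2} \, H_\e[f|\Me].
\end{equation}
\end{proposition}

\begin{remark}
With $s = \kappa_0^{-1}-1$, the constant in~\eqref{eq:upper} is $(1+s)(1+3s) \leq e^{4s}$, whereas that of~\cite{borsoni} is $e^{16 s}$. It cannot be lowered below $\kappa_0^{-2}$, by Proposition~\ref{prop:sharp}. It tends to $1$ as $\kappa_0 \to 1$, so the constant $1$ in~\eqref{eq:lower} is optimal.
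\end{remark}

\section{Proof of Theorem~\ref{theorem:lower} and Proposition~\ref{prop:upper}} \label{section:proofs}

\noindent We fix $\e>0$. Integrals between two real numbers are oriented.

\subsection{The key inequality}

\begin{lemma} \label{lemma:translation}
Let $a,x \in [0,\e^{-1})$ and $c := \vi_\e(a)-a \geq 0$. Then
$$
\Phi_0(x+c) - \Phi_0(a+c) \leq \Phi_\e(x) - \Phi_\e(a).
$$
\end{lemma}

\begin{proof}
The function $\vi_\e(y) - y = \e y^2/(1-\e y)$ is increasing. Hence $y+c \leq \vi_\e(y)$ for $y \geq a$, and $y+c \geq \vi_\e(y)$ for $y \leq a$. Whichever of $a$ and $x$ is the larger, it follows that
\[
\int_a^x \log (y+c) \, \dd y \leq \int_a^x \log \vi_\e(y) \, \dd y. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:lower}}
Let
$$
h := \Me + (g-f).
$$
This function is nonnegative because $g \geq f$, and it has the moments of $g$ because $\Me$ has those of $f$. Lemma~\ref{lemma:translation}, with $a = f(v)$ and $x = \Me(v)$, reads $\Phi_0(h) \leq \Phi_0(g) + \Phi_\e(\Me) - \Phi_\e(f)$. The three terms on the right are integrable. Gibbs' principle for $H_0$, followed by this inequality, gives
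$$
H_0(M^g) \leq H_0(h) \leq H_0(g) - H_\e[f|\Me],
$$
which is~\eqref{eq:lower}. \qed

\begin{remark}
The formula for $\Me$ was not used, only its moments and the bounds $0 \leq \Me < \e^{-1}$. Of $M^g$, we used only that it minimizes $H_0$ among distributions with the moments of $g$. The proof is therefore the same in any dimension, and for any other linear constraints under which the two equilibria exist and the entropies are finite.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:upper}}
We exchange the roles of the two entropies. The translation must now be combined with a contraction, in order to stay within $[0,\e^{-1})$.

\begin{lemma} \label{lemma:contraction}
Let $b,z \geq 0$, $a := \psi_\e(b)$, and let $t>0$ satisfy $t \, (1+\e b)(1+\e \max(b,z)) \leq 1$. Then
\begin{equation} \label{eq:between}
a + t(y-b) \text{ lies between } a \text{ and } \psi_\e(y), \qquad \text{for every $y$ between $b$ and $z$}.
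\end{equation}
In particular $a+t(z-b) \in [0,\e^{-1})$. Moreover,
$$
\Phi_\e\big(a+t(z-b)\big) - \Phi_\e(a) \leq t \, \big(\Phi_0(z) - \Phi_0(b)\big).
$$
\end{lemma}

\begin{proof}
Assertion~\eqref{eq:between} follows from the identity
$$
\psi_\e(y) - a = \frac{y-b}{(1+\e b)(1+\e y)}.
$$
Applying $\vi_\e$, we see that $\vi_\e(a+t(y-b))$ lies between $b$ and $y$. Whichever of $b$ and $z$ is the larger, we obtain
\[
t \int_b^z \log \vi_\e\big(a+t(y-b)\big) \, \dd y \leq t \int_b^z \log y \, \dd y. \qedhere
\]
\end{proof}

\noindent Let $f$ and $g$ be as in Proposition~\ref{prop:upper}. We have $g \leq \kappa_0^{-1} f$ and $1+\e g = (1-\e f)^{-1} \leq \kappa_0^{-1}$, so $g$ is a bounded distribution and $H_0(g)$ is finite. By Lemma~\ref{lemma:maxwellian}, $M^g \leq 3\|g\|_\infty$, hence $1+\e\max(g,M^g) \leq 3\kappa_0^{-1}-2$. Lemma~\ref{lemma:contraction} thus applies with $b = g(v)$, $z = M^g(v)$ and $t := \kappa_0^2/(3-2\kappa_0)$. It shows that
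$$
k := f + t \, (M^g - g)
$$
takes its values in $[0,\e^{-1})$, and that $\Phi_\e(k) \leq \Phi_\e(f) + t \, (\Phi_0(M^g) - \Phi_0(g))$. As $k$ has the moments of $f$, Gibbs' principle for $H_\e$ gives
$$
H_\e(\Me) \leq H_\e(k) \leq H_\e(f) - t \, H_0[g|M^g],
$$
which is~\eqref{eq:upper}. \qed

\appendix

\section{The Bose-Einstein case} \label{appendix:BE}

\noindent For bosons, $\psi_\e$ takes the place of $\vi_\e$. The entropy is $H^{BE}_\e(f) := \int_{\R^3} \Phi^{BE}_\e(f) \, \dd v$, with $\Phi^{BE}_\e(x) := \int_0^x \log \psi_\e(y) \, \dd y$. It is finite on bounded distributions, since $|\Phi^{BE}_\e(x) - \Phi_0(x)| \leq \e x^2/2$. A \emph{Bose-Einstein distribution} is a distribution $\NN$ such that $\psi_\e(\NN)$ is a Maxwellian. If $\NN$ has the moments of $f$ and $g = \psi_\e(f)$, it is shown in~\cite[Appendix A]{borsoni} that $H_0[g|M^g] \leq H^{BE}_\e(f) - H^{BE}_\e(\NN)$, and a converse is conjectured there. We obtain one when $f$ and $\NN$ are both bounded, which excludes the critical temperature.

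\begin{proposition}
\textbf{Lower-bound inequality for bosons.} Let $\e, L>0$. Let $f$ be a distribution and $\NN$ a Bose-Einstein distribution with the same moments, both bounded by $L$. Then $g := f/(1+\e f)$ satisfies
$$
H_0[g|M^g] \geq (1+\e L)^{-2} \left( H^{BE}_\e(f) - H^{BE}_\e(\NN) \right).
$$
\end{proposition}

\begin{proof}
Let $t := (1+\e L)^{-2}$ and $k := g + t(\NN-f)$, which has the moments of $g$. By~\eqref{eq:between} with $b = f(v)$ and $z = \NN(v)$, we have $k \geq 0$ and
$$
\Phi_0(k) - \Phi_0(g) = t \int_f^{\NN} \log\big(g+t(y-f)\big) \, \dd y \leq t \int_f^{\NN} \log \psi_\e(y) \, \dd y = t \left(\Phi^{BE}_\e(\NN) - \Phi^{BE}_\e(f)\right).
$$
We integrate in $v$ and use $H_0(M^g) \leq H_0(k)$.
\end{proof}

\section{Technical results} \label{appendix:technical}

\subsection{\texorpdfstring{$L^\infty$}{L-infinity} bound for the Maxwellian}
The following lemma rests on the classical comparison with a ball, also found in~\cite[Proposition 4]{lu}.

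\begin{lemma} \label{lemma:maxwellian}
Every bounded distribution $g$ satisfies $\|M^g\|_\infty \leq 3 \|g\|_\infty$.
\end{lemma}

\begin{proof}
Let $\rho,u,T$ be the density, mean velocity and temperature of $g$. Define $R$ by $\rho = \frac{4\pi}{3} R^3 \|g\|_\infty$, and set $g_0 := \|g\|_\infty \mathbf{1}_{|v-u| \leq R}$. Then $g_0$ has mass $\rho$, and $(g-g_0)(|v-u|^2-R^2) \geq 0$. Integration gives $3\rho T \geq \frac35 \rho R^2$. Therefore
\[
\|M^g\|_\infty = \frac{\rho}{(2\pi T)^{3/2}} \leq \frac{4\pi}{3} \left(\frac{5}{2\pi}\right)^{3/2} \|g\|_\infty = \sqrt{\frac{250}{9\pi}} \, \|g\|_\infty \leq 3 \|g\|_\infty. \qedhere
\]
\end{proof}

\subsection{Size of the best constant in the upper bound}

\begin{proposition} \label{prop:sharp}
For every $\e>0$ and $\kappa_0 \in (0,1)$, Proposition~\ref{prop:upper} fails if its constant is replaced by a number smaller than $\kappa_0^{-2}$.
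\end{proposition}

\begin{proof}
Fix $\kappa_1 \in (\kappa_0,1)$ and let $I := \{y>0 : \kappa_1^{-1} < 1+\e y < \kappa_0^{-1}\}$. Take a Maxwellian $M$ whose maximum lies in $I$, and a closed ball $B$ of positive radius on which $M \in I$. Choose a nonzero bounded function $\eta$, supported in $B$, orthogonal to $1$, $v$ and $|v|^2$, and so small that $g := M+\eta \in I$ on $B$. Then $M^g = M \neq g$, and $f := \psi_\e(g)$ satisfies $1-\e f \geq \kappa_0$.

Let $F := \psi_\e(M)$. By convexity, $\Phi_\e(\Me) \geq \Phi_\e(F) + (\Me-F)\log M$. As $\Me$ and $f$ have the same moments, the substitution $x = \psi_\e(y)$ yields
\begin{equation} \label{eq:dual}
H_\e[f|\Me] \leq \int_{\R^3} \int_F^f \log \frac{\vi_\e(x)}{M} \, \dd x \, \dd v = \int_{\R^3} \int_M^g \frac{\log (y/M)}{(1+\e y)^2} \, \dd y \, \dd v.
\end{equation}
On the other hand, since $\int_{\R^3} (g-M) \log M \, \dd v = 0$,
\begin{equation} \label{eq:dual0}
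H_0[g|M] = \int_{\R^3} \int_M^g \log (y/M) \, \dd y \, \dd v > 0.
\end{equation}
The inner integrals vanish outside $B$. On $B$, the factor $\log(y/M)$ has the sign of $g-M$, and $(1+\e y)^{-2} \leq \kappa_1^2$. Hence $H_\e[f|\Me] \leq \kappa_1^2 \, H_0[g|M^g]$, and we let $\kappa_1$ tend to $\kappa_0$.
\end{proof}

\begin{remark} \label{remark:dual}
The computation~\eqref{eq:dual}--\eqref{eq:dual0} is a fermionic counterpart of the argument given for bosons in~\cite[Appendix A]{borsoni}. Carried out for a general $g$ with $M = M^g$, it leads to a second proof of Theorem~\ref{theorem:lower}. That route goes through integral representations of both entropies and a change of variables, and uses the explicit form of $M^g$ on each side of the inequality. The proof in Section~\ref{section:proofs} needs only the monotonicity of $\vi_\e(y)-y$ and one application of the Classical Gibbs principle.
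\end{remark}

\end{document}
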